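# A short proof of the classification of totally symmetric colored graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grech and Kisielewicz classified the edge-colorings of complete graphs that are transitive on the edges of each color and admit every permutation of the colors. Their proof combines three earlier classifications of graphs with further case analysis and a computer search. We deduce the whole theorem, by hand and in a few pages, directly from the list of 2-transitive groups. The proof includes the case of two colors, which is Peisert's classification of self-complementary symmetric graphs.

## 1. Introduction

A *$k$-colored graph* $\mathcal G$ is a finite complete graph whose edges are partitioned into $k\ge2$ nonempty classes, the colors. Let $\operatorname{Ext}(\mathcal G)$ be the group of vertex permutations that preserve the partition, and let $\operatorname{Aut}(\mathcal G)$ be the normal subgroup that fixes every color.

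The graph is *totally symmetric* if $\operatorname{Aut}(\mathcal G)$ is transitive on the edges of each color and $\operatorname{Ext}(\mathcal G)$ induces the full symmetric group $S_k$ on the colors. It is *arc-transitive* if $\operatorname{Aut}(\mathcal G)$ is transitive on the ordered edges of each color.

**Theorem** (Grech and Kisielewicz [4]; Peisert [9] for $k=2$). *Let $\mathcal G$ be a totally symmetric $k$-colored graph other than the triangle with three colors. Then $\mathcal G$ is arc-transitive, $k\le5$, and up to isomorphism one of the following holds:*

1. *$k=5$ and $\mathcal G=\mathcal F_5(4^2)$ or $\mathcal H_5(3^4)$;*
2. *$k=4$ and $\mathcal G=\mathcal F_4(3^2)$;*
3. *$k=3$ and $\mathcal G=GP_3(n)$, $\mathcal G_3(5^2)$ or $\mathcal G_3(11^2)$;*
4. *$k=2$ and $\mathcal G=PG(n)$, $PG^*(n)$ or $\mathcal G(23^2)$.*

The graphs are defined in Section 2. The three-colored triangle is tacitly excluded in [4]. It satisfies the definition, but its automorphism group is trivial.

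**The previous proof.** The only complete proof I know is that of [4]. It has five parts:

- Peisert's theorem [9] settles $k=2$.
- The paper [3] proves $k\le5$ and reduces the cases $k\ge3$ to finitely many numbers of vertices.
- The classification of edge-transitive homogeneous factorizations by Li, Lim and Praeger [6] restricts the remaining groups. That work itself uses Magma; see also [8].
- The remaining orders are treated one at a time, mostly with Foulser's standard form for subgroups of $\Gamma L_1(n)$ [2].
- A dedicated computer search eliminates three candidates, on $3^4$, $7^4$ and $2^8$ vertices.

**What is new.** The proof below uses none of these results and no computer. Beyond textbook algebra, its only input is the classification of 2-transitive groups. The previous proof also rests on that classification, so both depend on the classification of finite simple groups.

The reduction to affine groups is known [3, 6, 11], and we reprove it in Section 3. Using the list of 2-transitive groups for such problems is also standard [6, 9, 10]. The saving comes from applying the list to the *full* group $\operatorname{Ext}(\mathcal G)$ and using the quotient $S_k$ from the outset. Two short lemmas then handle all the infinite families, and the exceptional groups need little more than their orbit lengths.

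## 2. The graphs and the quoted theorem

Let $V$ be a vector space of order $n$ over the prime field $\mathbb F_p$. Put $V^\#=V\setminus\{0\}$, and let $Z=\mathbb F_p^*$ be the group of scalars. One-dimensional subspaces are called *points*.

A partition of $V^\#$ into sets closed under negation defines a colored graph on $V$, in which $\{u,v\}$ is colored by the part containing $u-v$. If $-1\in X\le GL(V)$, we write $\mathcal C(X)$ for the graph defined by the orbits of $X$.

**The families.** Let $V=\mathbb F_n$, with primitive element $\omega$.

- For $n\equiv1\pmod4$, the *Paley graph* $PG(n)$ has as colors the two cosets of $\langle\omega^2\rangle$.
- If also $p\equiv3\pmod4$, the *Peisert graph* $PG^*(n)$ has colors $D\cup\omega D$ and $\omega^2D\cup\omega^3D$, where $D=\langle\omega^4\rangle$.
- For $n\equiv1$ and $p\equiv2\pmod3$, the graph $GP_3(n)$ has as colors the three cosets of $\langle\omega^3\rangle$.

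The colors of $\mathcal F_{q+1}(q^2)$ are the one-dimensional $\mathbb F_q$-subspaces of $\mathbb F_q^2$. In particular $\mathcal F_3(2^2)=GP_3(4)$.

**The exceptional graphs.** For odd $p$, each of the extraspecial groups $Q_8$ and $Q_8\circ D_8$ has a unique faithful irreducible representation over $\mathbb F_p$. It is absolutely irreducible, of degree $2$ and $4$ respectively. Hence its image is unique up to conjugacy, has centralizer $Z$, and has all its automorphisms induced by its normalizer.

For $E=Q_8\circ D_8\le GL_4(3)$, put $\mathcal H_5(3^4)=\mathcal C(E)$.

For $Q=Q_8\le GL_2(p)$, let $R$ be the normalizer of $Q$. Then $R/Z\cong\operatorname{Aut}(Q_8)\cong S_4$, and $QZ/Z$ is its normal four-group $V_4$. Let $A\le R$ be the preimage of $A_4$. Put
$$\mathcal G_3(p^2)=\mathcal C(QZ)\quad(p=5,11),\qquad \mathcal G(23^2)=\mathcal C(A)\quad(p=23).$$
Section 6 matches these definitions with those of [4, 9].

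**The classification of 2-transitive groups.** Part (I) below is in [1, §5]. Part (II) is Hering's theorem [5], as listed in [7, Appendix 1].

> **(I)** A finite 2-transitive group $G$ has a unique minimal normal subgroup $T$. If $T$ is nonabelian, then $T$ is 2-transitive, except when $G=P\Gamma L_2(8)$ in degree $28$, where $|G:T|=3$. If $T$ is abelian, it is the translation group of a vector space $V$, and $G=T\rtimes H$ with $H\le GL(V)$ transitive on $V^\#$.
>
> **(II)** Let $H\le GL(V)$ be transitive on $V^\#$. Then either $H\le\Gamma L_1(n)$ for some identification of $V$ with $\mathbb F_n$, or $H$ has an irreducible normal subgroup $L$ of one of the following types:
>
> (a) $L$ is quasisimple and transitive on $V^\#$;
>
> (b) $L\cong SL_2(5)$ lies in $SL_2(q)$, where $n=q^2$ and $q\in\{9,11,19,29,59\}$;
>
> (c) $L=Q$, where $n=p^2$ and $p\in\{3,5,7,11,23\}$;
>
> (d) $L=E$, where $n=3^4$.

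Type (a) collects $SL_m(q)$, $Sp_{2m}(q)'$, $G_2(q)'$, $A_6$, $A_7$ and $SL_2(13)$; we never need to distinguish them. The two solvable members of these families are listed elsewhere: $SL_2(2)=\Gamma L_1(4)$, and $SL_2(3)$ falls under (c) with $p=3$.

## 3. Reduction to linear groups

Let $\mathcal G$ be as in the Theorem, with $n$ vertices. Put $G=\operatorname{Ext}(\mathcal G)$ and $N=\operatorname{Aut}(\mathcal G)$. The group $G$ is transitive on edges. Its order is even, and an involution reverses some edge, so $G$ is 2-transitive.

If $N=1$, each color is a single edge. Then $k!=|G|\le n!$ gives $\binom n2=k\le n$, so $\mathcal G$ is the excluded triangle.

Thus $N\ne1$, and $N$ contains the subgroup $T$ of (I). This subgroup preserves each color, so it is not 2-transitive. Its index in $G$ is divisible by $k!$, so is even. By (I), $T$ is the translation group of a vector space $V$.

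The color of $\{u,v\}$ therefore depends only on $\pm(u-v)$. So the map $x\mapsto u+v-x$, which reverses $\{u,v\}$, lies in $N$. **Hence $\mathcal G$ is arc-transitive.**

Give each $v\in V^\#$ the color of $\{0,v\}$. Let $H$ and $K$ be the stabilizers of $0$ in $G$ and $N$. We shall use four facts.

**(F1)** The group $H\le GL(V)$ is transitive on $V^\#$, and $-1\in K\trianglelefteq H$. The colors are the orbits of $K$. Each has size $(n-1)/k$, and $H/K$ acts on them as $S_k$.

**(F2)** Every element of $GL(V)$ that permutes the colors lies in $H$, by the definition of $G$. In particular $H$ contains the normalizer of $K$, and so contains $Z$.

**(F3)** If $k\ge3$, then $Z\le K$, since $S_k$ has trivial center. If $k=2$, then $K$ contains the square of every element of $H$. In that case $n\equiv1\pmod4$, since the two colors have equal size and are closed under negation.

**(F4)** Suppose that $k=2$, $p\equiv3\pmod4$, $V=\mathbb F_n$, and each color is a union of cosets of $D=\langle\omega^4\rangle$. Then $\mathcal G$ is $PG(n)$ or $PG^*(n)$. Indeed, there are three ways to split the four cosets into two pairs. One gives $PG(n)$, and the other two give $PG^*(n)$ and its image under multiplication by $\omega$.

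## 4. Two lemmas

**Lemma 1.** *If $H\le\Gamma L_1(n)$, then $\mathcal G$ is $GP_3(n)$, $PG(n)$ or $PG^*(n)$.*

*Proof.* Let $C=H\cap\mathbb F_n^*=\langle\omega^m\rangle$, with $m\mid n-1$, be the group of multiplications in $H$. Since $H/C$ is cyclic,
$$H=C\langle h\rangle,\qquad h(x)=\omega^bx^a,$$
where $a$ is a power of $p$. The commutator subgroup of $H$ lies in $C$. So the commutator subgroup of $S_k$ is cyclic, and $k\le3$.

*Case $k=3$.* The image of $C$ in $S_3$ is cyclic and contains $A_3$, so it equals $A_3$. Thus $3\mid n-1$, the element $h$ maps to a transposition, and $K=C^3\langle h^2\rangle$.

Conjugation by $h$ raises elements of $C$ to the power $a$, and a transposition inverts $A_3$. Hence $a\equiv-1\pmod 3$, which forces $p\equiv2\pmod3$. Now
$$h^2(x)=x\,(\omega^bx^{a-1})^{a+1}$$
is $x$ times a cube. So $K$ preserves each of the three cosets of $\langle\omega^3\rangle$. As $K$ has three orbits, $\mathcal G=GP_3(n)$.

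*Case $k=2$, with $C\le K$.* Here $K=C\langle h^2\rangle$. The element $h$ permutes the $m$ cosets of $C$ in a single cycle, while $h^2$ does not. So $m$ is even. Then both $C$ and $h^2$ preserve the set of squares, and $\mathcal G=PG(n)$.

*Case $k=2$, with $C\not\le K$.* Multiplying $h$ by an element of $C$, we may assume $h\in K$. Then $K=C^2\langle h\rangle$, and $C^2=\langle\omega^{2m}\rangle$ has index $2m$ in $\mathbb F_n^*$. If $b$ is even, $K$ preserves the set of squares and $\mathcal G=PG(n)$. So let $b$ be odd.

The two orbits of $K$ have equal size, so $h$ permutes the cosets of $C^2$ in two cycles of length $m$. We have
$$h^m(1)=\omega^{bs},\qquad s=1+a+\dots+a^{m-1},$$
and therefore $2m\mid bs$. Write $m=2^tu$ with $u$ odd. Then $2^{t+1}$ divides
$$s=\prod_{i=0}^{t-1}\bigl(1+a^{2^i}\bigr)\cdot\sum_{j=0}^{u-1}a^{2^tj}.$$
The last sum is odd, and $1+a^{2^i}\equiv2\pmod4$ for $i\ge1$. It follows that $t\ge1$ and $a\equiv3\pmod4$.

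Thus $p\equiv3\pmod4$, $C^2\le D$, and $h$ maps $\omega^iD$ to $\omega^{b-i}D$. So $K$ preserves $D\cup\omega^bD$, and the colors are this set and its complement. Now (F4) applies. ∎

**Lemma 2.** *If $K$ centralizes an irreducible subgroup of $GL(V)$, then either $H\le\Gamma L_1(n)$, or $\mathcal G=\mathcal F_{q+1}(q^2)$ with $q\in\{2,3,4\}$.*

*Proof.* By Schur's lemma and Wedderburn's theorem, the subring of $\operatorname{End}(V)$ generated by $K$ is a field $\mathbb F_q$. Write $V=\mathbb F_q^d$. The group $H$ normalizes this field, so $H\le\Gamma L_d(q)$. We may assume $d\ge2$.

Each color lies in a one-dimensional $\mathbb F_q$-subspace. These subspaces divide the colors into blocks permuted by $H$, and there is more than one block. Since $S_k$ is primitive, each subspace carries exactly one color.

Hence $H$ induces the full symmetric group on the projective space of $\mathbb F_q^d$. It also preserves collinearity, so $d=2$ and $\mathcal G=\mathcal F_{q+1}(q^2)$. The pointwise stabilizer of three points in $P\Gamma L_2(q)$ is cyclic. So $S_{q-2}$ is cyclic, and $q\le4$. ∎

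## 5. Proof of the Theorem

If either lemma applies, $\mathcal G$ is on the list. By (II), we may therefore assume that $H$ has a normal subgroup $L$ of one of the types (a)–(d), and that $K$ does not centralize $L$.

### Types (a) and (b)

Here $L$ is quasisimple, and we claim that $L\le K$. Otherwise $[K,L]\le K\cap L$ is central in $L$. For each $x\in K$, the map $y\mapsto[x,y]$ is then a homomorphism from the perfect group $L$ to its center, and so is trivial. This says that $K$ centralizes $L$, contrary to assumption.

Since $K$ is intransitive, type (a) is impossible. In type (b), the stabilizer of a nonzero vector in $SL_2(q)$ is a $p$-group, and $|L|=120$.

*Suppose $q=11,19,29$ or $59$.* All orbits of $L$ on $V^\#$ have length $120$. So $k$ divides
$$(q^2-1)/120=1,\ 3,\ 7,\ 29\quad\text{respectively}.$$
In particular $k\ge3$, so $Z\le K$ by (F3). Then $k$ also divides the number of points,
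$$q+1=12,\ 20,\ 30,\ 60\quad\text{respectively}.$$
In each case the two numbers are coprime, a contradiction.

*Suppose $q=9$.* The orbits of $L$ have length $40$ or $120$, and $|V^\#|=80$. So there are two orbits, and they are the colors. The group $\mathbb F_9^*$ centralizes $L$, so it lies in $H$ by (F2). Its subgroup of order $4$ lies in $K$ by (F3).

Take $g\in L$ of order $5$. As $3$ has order $4$ modulo $5$, the element $g$ is irreducible on $V$. Its centralizer in $\operatorname{End}(V)$ is thus a field $\mathbb F_{81}$, which contains $\mathbb F_9$. Identify $V$ with this field. Then $K$ contains the subgroup of order $20$ of $\mathbb F_{81}^*$, which is $D$, and (F4) applies.

### Type (c)

Here $V_4\le H/Z\le R/Z\cong S_4$, and $H/Z$ is transitive on the $p+1$ points.

*Suppose $k\ge3$.* Then $Z\le K$, and $K\ne Z$ because $K$ does not centralize $Q$. So $S_k$ is a proper quotient of a subgroup of $S_4$. This forces $H/Z=S_4$, $K/Z=V_4$ and $k=3$. Thus $V_4$ has three orbits of equal length on the points, and $(p+1)/3$ is a divisor of $4$. Hence $p\in\{5,11\}$ and $\mathcal G=\mathcal C(QZ)=\mathcal G_3(p^2)$.

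*Suppose $k=2$ and $p\in\{3,7\}$.* The subgroup $Q\cap K$ has index at most $2$ in $Q$, so it contains an element $i$ with $i^2=-1$. Identify $V$ with the field $\mathbb F_p[i]$ of order $p^2$. By (F3), $K$ contains $\langle i\rangle Z^2$. This group has order $4$ if $p=3$ and order $12$ if $p=7$. In both cases it contains $D$, and (F4) applies.

*Suppose $k=2$ and $p\in\{5,11,23\}$.* As $3\mid p+1$, we have $H/Z\ge A_4$. So $H$ permutes the three subgroups of index $2$ in $Q$ transitively. But $Q\cap K$ is normal in $H$ and has index at most $2$ in $Q$. Hence $Q\le K$.

The only involution of $Q$ is $-1$, so all orbits of $Q$ on $V^\#$ have length $8$. Therefore $8\mid(p^2-1)/2$, which leaves only $p=23$. Now $Z=\pm Z^2\le K$, and $K/Z$ has index $2$ in $H/Z\in\{A_4,S_4\}$. So $K/Z=A_4$ and $\mathcal G=\mathcal G(23^2)$.

### Type (d)

As $H$ is transitive on $80$ vectors, it contains an element of order $5$. This element is not scalar, so it acts nontrivially on $E$, and hence on the Frattini quotient $E/\{\pm1\}\cong\mathbb F_2^4$. That action is irreducible, because $2$ has order $4$ modulo $5$. So $E\cap K$ is $\{\pm1\}$ or $E$. No symmetric group has a normal subgroup of order $16$, so $E\le K$.

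The group $E=Q_8\circ D_8$ has ten noncentral involutions. Each is conjugate to its negative, so it fixes a two-dimensional subspace, with $8$ nonzero vectors. Every other nonidentity element has $-1$ as a power, and fixes no nonzero vector. The number of orbits of $E$ on $V^\#$ is therefore
$$(80+10\cdot8)/32=5.$$
These orbits have equal size, since $E\trianglelefteq H$. Each color is a union of the same number of them. Hence $k=5$ and $\mathcal G=\mathcal C(E)=\mathcal H_5(3^4)$.

This proves the Theorem. ∎

## 6. Complements

**The listed graphs are totally symmetric.** Each has the form $\mathcal C(X)$, and so is arc-transitive. For $PG^*(n)$, take $X$ to be generated by $D$ and $x\mapsto\omega x^p$. All permutations of the colors arise as follows.

- For $PG(n)$, use $x\mapsto\omega x$. For $PG^*(n)$, use $x\mapsto\omega^2x$. For $GP_3(n)$, use $x\mapsto\omega x$ and $x\mapsto x^p$.
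- For $\mathcal F_{q+1}(q^2)$ with $q\le4$, the group $P\Gamma L_2(q)$ has order $(q+1)!$.
- For $\mathcal H_5(3^4)$, the normalizer of $E$ acts on the colors through $\operatorname{Out}(E)\cong S_5$. An element of order $5$ fixes no nonzero vector, so it cannot preserve a color of size $16$. Hence $S_5$ acts faithfully.
- For $\mathcal G_3(p^2)$, the group $R/QZ\cong S_3$ acts on the three colors, which are displayed below. An element of order $3$ in $PGL_2(p)$ fixes no point, as $3\nmid p(p-1)$. It cannot preserve a set of two or four points, so $S_3$ acts faithfully.
- For $\mathcal G(23^2)$, take $i\in Q$ of order $4$. The element $1+i$ lies in $R$, has order $4$ modulo $Z$, and has determinant $2=5^2$. Also $A_4$ has no subgroup of index $2$. So $R/Z\le PSL_2(23)$, whose point stabilizers have order $253$. Hence $R/Z$ is regular on the $24$ points, and it interchanges the two orbits of $A_4$.

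**Agreement with the earlier definitions.** We may take
$$Q=\left\langle\begin{pmatrix}0&-1\\1&0\end{pmatrix},\begin{pmatrix}\alpha&\beta\\\beta&-\alpha\end{pmatrix}\right\rangle,\qquad\alpha^2+\beta^2=-1,$$
with $(\alpha,\beta)=(2,0)$ for $p=5$ and $(4,4)$ for $p=11$. Write $z$ for the point spanned by $(z,1)$, and $\infty$ for the point spanned by $(1,0)$.

| $p$ | generators of $V_4$ | orbits on points |
|---|---|---|
| $5$ | $-1/z,\ \ -z$ | $\{\infty,0\},\ \{1,4\},\ \{2,3\}$ |
| $11$ | $-1/z,\ \ (z+1)/(z-1)$ | $\{\infty,0,1,10\},\ \{2,3,5,7\},\ \{4,6,8,9\}$ |

These are the exceptional partitions obtained in the proofs in [4]. The list of definitions in the arXiv version of [4] prints $\{\infty,0\},\{1,2\},\{3,4\}$ for $p=5$. That is a misprint: this partition comes from the map $z\mapsto2/z$ and gives $GP_3(25)$.

Peisert's sporadic graph is a two-colored example that is neither $PG(n)$ nor $PG^*(n)$. We have shown that there is at most one such graph, so it is our $\mathcal G(23^2)$.

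**The computer search of [4].** That search showed that the coloring of $\mathbb F_n$ by the cosets of $\langle\omega^5\rangle$ is not totally symmetric for $n=2^8$, $7^4$ and $3^4$. The first two orders do not occur in (b)–(d), so our proof never has to consider them separately. For $n=3^4$ and $k=5$, the proof shows that $H$ normalizes $E$, so $H/E\le S_5$. Elements of $H$ then have order at most $4\cdot6$, whereas multiplication by $\omega$ has order $80$.
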